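\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bcr}{\beta_{\mathrm{crit}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathbf m}
\newcommand{\kk}{\mathbf k}

\title{Dense Hopfield networks with teachers and students\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hopfield network with $p$-body interactions can learn a pattern from examples produced by a teacher with $p^*$-body interactions. Its phase diagram has been computed with the replica-symmetric ansatz, for $p=p^*$ and for even $p$ with $p^*=2$. We prove an exact formula for the free entropy that holds for any paramagnetic teacher, any $p\ge3$ and any student temperature, replica symmetry breaking included. It also covers $p=2$ with a superlinear number of examples. With one exception, we obtain the sharp number of examples needed for retrieval, including its constant. When $p^*\ge3$, any mismatch of orders raises this number from $N^{p^*-1}$ to at least order $N^{2p^*-3}$. The exception is an odd student with a two-body teacher. Its mean energy is flat, yet it can learn from the fluctuations of its energy. We prove that it does so from order $N^{p-1}$ examples, up to a teacher temperature of order $p$.
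\end{abstract}

\tableofcontents

\section{Introduction}

The Hopfield model stores binary patterns of $N$ bits in two-body couplings \cite{Hop}, and it retrieves a number of them proportional to $N$ \cite{AGS}. With $p$-body couplings the capacity grows to order $N^{p-1}$ \cite{Gar}. Such dense networks are now also used as learning machines \cite{KH}. A basic question is how many examples they need before they stop memorizing individual examples and recover the structure behind them.

The teacher-student setting makes this question precise. A teacher network with one planted pattern generates examples, and a student network that stores them tries to recover the pattern. The two-body case was studied in \cite{ACMT}. Th\'eriault and Tantari \cite{TT} (see also \cite{Th}) treated dense networks with the replica-symmetric (RS) ansatz. They found phases of signal retrieval and of example retrieval. They argued that, when teacher and student have the same order and temperature (the Nishimori line), retrieval begins at the spin-glass transition of the network with random memories. They also showed that an even student can learn from a very noisy two-body teacher. These calculations are not rigorous, they omit the replica symmetry breaking (RSB) expected off the Nishimori line, and they leave all other pairs of orders open.

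The closest rigorous results concern other models. For random memories, the spin-glass transition with $p\ge3$ was bounded in \cite{BN}, and the two-body free energy was recently identified \cite{ABCHIM,CCM2}. For a signal in Gaussian noise, the Bayes-optimal problem is solved in \cite{LMLKZ,Chen} and mismatched problems in \cite{CCM,CI}. Universality theorems extend such results to channels that act entry by entry \cite{GKKZ,ZR}. They do not apply here, because the couplings of the student are dependent and a single example can contribute an extensive energy. Competition between single examples and the signal also appears in independent component analysis \cite{AY} and in dense networks trained on codewords \cite{LK}.

In this work, we solve the equilibrium problem for general $p$ and $p^*$. Section~\ref{sec:gauss} recalls the results on Gaussian spin glasses that we use. Section~\ref{sec:ts} gives the exact free entropy. Sections~\ref{sec:phases} and~\ref{sec:matched} locate the phase boundaries and prove the predictions of \cite{TT} about the retrieval threshold on the Nishimori line. Section~\ref{sec:samples} gives the sharp number of examples, and Section~\ref{sec:tol} revisits noise tolerance. Section~\ref{sec:odd} shows that an odd student can learn from fluctuations alone, a mechanism that we have not seen described before. The proofs are in the Appendices. They use Lindeberg's method \cite{CH,Cha}, a separation of large and small overlaps in the spirit of \cite{New,BN}, and the planting argument of \cite{AC,KZ}.

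\section{Overview of results on Gaussian spin glasses}\label{sec:gauss}

A \emph{mixture} is a polynomial $\zeta(R)=\sum_\ell c_\ell R^\ell$ with $c_\ell\ge0$. Let $X_\zeta$ be the centered Gaussian field on $\{-1,1\}^N$ with covariance $N\zeta(\xi\cdot\xi'/N)$. For a probability measure $\mu$ on $[0,1]$, let $\Phi_\mu$ solve
\[
\partial_t\Phi+\tfrac12\zeta''(t)\big(\partial_x^2\Phi+\mu[0,t](\partial_x\Phi)^2\big)=0,\qquad \Phi(1,x)=\log2\cosh x .
\]
Let $Z$ be a standard Gaussian variable and $\mathbf z$ a vector of $n\ge0$ independent uniform signs. For a bounded random field $Y$ independent of $Z$, and for $q\in[-1,1]$ and $\mm\in\mathbb R^n$, define
\begin{align}
\Pp_\zeta(Y)&=\min_\mu\Big\{\E\,\Phi_\mu\big(0,Y+\sqrt{\zeta'(0)}Z\big)-\frac12\int_0^1t\zeta''(t)\mu[0,t]\,dt\Big\},\label{eq:parisi}\\
G_\zeta(q,\mm)&=\inf_{h\in\mathbb R,\ \kk\in\mathbb R^n}\big\{\Pp_\zeta(h+\kk\cdot\mathbf z)-hq-\kk\cdot\mm\big\}.\label{eq:G}
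\end{align}
For the pure mixture $\zeta=b^2R^p$, we write $P_b=\Pp_\zeta$ and
\begin{gather*}
g_b(r)=\inf_h\{P_b(h)-hr\},\qquad F(b,J)=\max_{0\le r\le1}\{Jr^p+g_b(r)\},\\
J_c(b)=\inf_{0<r\le1}\frac{g_b(0)-g_b(r)}{r^p}.
\end{gather*}
Thus $F(b,J)$ is the free entropy of the $p$-spin glass with a ferromagnetic coupling $J\ge0$, a model studied with replicas in \cite{GNS}. We have $F(b,J)=g_b(0)=P_b(0)$ exactly when $J\le J_c(b)$. We use five known results.

\begin{enumerate}
\item[(G1)] If $Y_i$ are i.i.d.\ copies of $Y$, then $N^{-1}\E\log\sum_\xi\exp(X_\zeta(\xi)+\sum_iY_i\xi_i)\to\Pp_\zeta(Y)$. This is the Parisi formula \cite{Tal,Pan}; see \cite{CI} for random fields.
\item[(G2)] Let $z^1,\dots,z^n$ be independent uniform patterns, $q=N^{-1}\sum_i\xi_i$ and $m_a=\xi\cdot z^a/N$. Almost surely, the image of the weights $e^{X_\zeta(\xi)}$ under $(q,\mm)$ satisfies the large deviation upper and lower bounds at speed $N$, with weight $e^{NG_\zeta(q,\mm)}$ at $(q,\mm)$ \cite{CI}.
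\item[(G3)] $\Phi_\mu$ is even in $x$ and $|\partial_x^3\Phi_\mu|\le4$. The functional in \eqref{eq:parisi} is jointly continuous in $\mu$ and the $c_\ell$. For $\zeta=b^2R^p$ with $b>0$ and $Y=0$, it has a unique minimizer $\mu_b$ \cite{Gue,AuCh}.
\item[(G4)] If $\ell\ge1$ and $c_\ell>0$, then $\partial\Pp_\zeta(0)/\partial c_\ell=\frac12(1-\int R^\ell d\mu)$ for every minimizer $\mu$ \cite[Chapter 3]{PanBook}.
\item[(G5)] There is a constant $b_c=b_c(p)$ such that $P_b(0)=\log2+b^2/2$ for $b\le b_c$ and $P_b(0)<\log2+b^2/2$ for $b>b_c$. One has $b_c(2)=1/\sqrt2$, and the values reported in \cite{Chen} give $b_c(3)\approx1.085$ and $b_c(4)\approx1.146$.
\end{enumerate}
We also use two standard tools. The logarithm of a Gaussian partition function concentrates exponentially at scale $N$. By Gaussian interpolation, changing all covariances by at most $N\eta$ changes its mean by at most $N\eta$.

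\section{Teacher-student setting}\label{sec:ts}

For $\tau\in\{-1,1\}^N$, let
\[
u_p(\tau)=\frac{p!}{N^{p-1}}\sum_{i_1<\dots<i_p}\tau_{i_1}\cdots\tau_{i_p}.
\]
The teacher holds a pattern $\xi^*$. It draws $M$ independent examples $\sigma^a$ with probability proportional to $\exp(\beta^*u_{p^*}(\xi^*\sigma))$, where products of patterns are taken entrywise. The student samples $\xi$ with probability proportional to
\[
\exp(-\beta_NH[\xi|\sigma]),\qquad H[\xi|\sigma]=-\sum_{a=1}^Mu_p(\xi\sigma^a).
\]
This is the model of \cite{TT}. When $\beta_N=\infty$, the student samples a ground state. Its order parameters are
\[
q(\xi)=\frac{\xi\cdot\xi^*}N,\qquad m_a(\xi)=\frac{\xi\cdot\sigma^a}N,\qquad m(\xi)=\max_a|m_a(\xi)|,
\]
so our $q$ is the $q^*$ of \cite{TT}. The student \emph{retrieves} the signal if $|q|\ge c$ with probability tending to one for some $c>0$. It \emph{fails} if $q\to0$ in probability. These probabilities include both the examples and the sample $\xi$.

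The teacher is paramagnetic when $\beta^*<\bcr(p^*)$, where
\[
\bcr(p)=\inf_{0<r\le1}\frac{I(r)}{r^p}\ge\frac12,\qquad I(r)=\frac{1+r}2\log(1+r)+\frac{1-r}2\log(1-r).
\]
This is the hard regime, in which no example has a macroscopic overlap with $\xi^*$. We make the following assumptions throughout.
\begin{itemize}
\item The orders $p,p^*\ge2$ are fixed.
\item $\beta^*\ge0$ may depend on $N$, and it converges to a limit below $\bcr(p^*)$.
\item $M\to\infty$ and $\log M=o(N)$. If $p=2$, then also $M/N\to\infty$.
\end{itemize}

\subsection{Free entropy}

The teacher enters through two numbers:
\[
\rho_N=N^{p/2}\,\E\prod_{i=1}^p\xi_i^*\sigma^1_i\ \ge0,\qquad
\theta=\begin{cases}\lim_N 2\beta^*/(1-2\beta^*),&p^*=2,\\0,&p^*\ge3.\end{cases}
\]
Set $\alpha_N=Mp!/N^{p-1}$ and $\kappa_N=M\rho_N/N^{p/2}$. We first consider sequences with finite limits
\begin{equation}\label{eq:limits}
\beta_N\to\beta,\qquad \beta_N\sqrt{\alpha_N}\to b,\qquad \beta_N\kappa_N\to s .
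\end{equation}
These measure the attraction of one example, the interference among examples, and the attraction of the signal. Note that $\beta=0$ when $p=2$. Define
\begin{align}
\zeta_q(R)&=b^2\sum_{0\le j<p/2}\frac{p!}{4^jj!^2(p-2j)!}\,(\theta q^2)^{2j}\,(R+\theta q^2)^{p-2j},\label{eq:zeta}\\
\Psi(q,\mm)&=sq^p+\beta\sum_am_a^p+G_{\zeta_q}(q,\mm).\label{eq:Psi}
\end{align}
Since $\Pp_\zeta(Y)\le\Pp_\zeta(0)+\E|Y|$, we have $\Psi=-\infty$ unless $q^2+|\mm|_2^2\le1$.

\begin{theorem}\label{thm:free}
Assume \eqref{eq:limits}. For every continuous function $V$ on $[-1,1]\times[0,1]$, in probability,
\[
\frac1N\log\sum_\xi e^{-\beta_NH[\xi|\sigma]+NV(q(\xi),m(\xi))}\longrightarrow
\sup_{n\ge0}\ \sup_{q,\ \mm\in\mathbb R^n}\big\{\Psi(q,\mm)+V(q,|\mm|_\infty)\big\}.
\]
In particular, the free entropy is $f=\sup\Psi$.
\end{theorem}

The proof is in Appendix~\ref{app:free}. It makes no assumption about replica symmetry or about the number of examples with which the student aligns.

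\subsection{Signal strength for mismatched orders}

Let $\He_p$ be the monic Hermite polynomial. Set $d=1$ if $p=p^*$. Otherwise, let $d$ be the least integer $j\ge2$ with $jp^*\ge p$ and $jp^*\equiv p\pmod2$. This integer exists unless $p^*$ is even and $p$ is odd.

\begin{proposition}\label{prop:rho}
If $p^*$ is even and $p$ is odd, then $\rho_N=0$. If $\theta>0$ and $p$ is even, then $\rho_N\to(p-1)!!\,\theta^{p/2}$. In all other cases,
\[
\rho_N=(1+o(1))\,\frac{A}{d!}\,\big(\beta^*N^{1-p^*/2}\big)^d,\qquad A=\E\big[\He_p(Z)\He_{p^*}(Z)^d\big]>0 .
\]
\end{proposition}

The student therefore sees the teacher at order $d$ of the high-temperature expansion. The proof is in Appendix~\ref{app:teacher}.

\section{Results and Discussion}

\subsection{Exact phase boundaries}\label{sec:phases}

The mixture $\zeta_q$ reduces to $b^2R^p$ when $\theta b=0$. This condition is automatic unless $\theta>0$ and $p$ is odd. Indeed, if $\theta>0$ and $p$ is even, then $\beta_N^2\alpha_N=p!\,(\beta_N\kappa_N)\,\beta_NN^{1-p/2}/\rho_N\to0$.

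\begin{theorem}\label{thm:phases}
Assume \eqref{eq:limits} and $\theta b=0$, and let $J=\max\{s,\beta,J_c(b)\}$. Then $f=F(b,\max\{s,\beta\})$, and the following statements hold.
\begin{enumerate}
\item[(a)] If $s<J$, the student fails. If $\beta<J$, then $m\to0$ in probability.
\item[(b)] If $s>\max\{\beta,J_c(b)\}$, the student retrieves the signal, and $q$ concentrates on the maximizers of $sq^p+g_b(|q|)$.
\item[(c)] If $\beta>\max\{s,J_c(b)\}$, then $m\ge c$ with probability tending to one, for some $c>0$.
\end{enumerate}
\end{theorem}

The largest of three numbers thus selects the phase. The signal is retrieved when $s$ is the largest, and an example is retrieved when $\beta$ is. When $J_c(b)$ is the largest, $f=P_b(0)$, and the student is a paramagnet for $b\le b_c$ and a spin glass for $b>b_c$. The boundary between the two retrieval phases lies at $\kappa_N=1$ at every temperature, however much RSB is present.

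The remaining boundary obeys the following bounds. They are close to results of \cite{Chen}, and we prove them in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:Jc}
For all $b\ge0$, we have $\max\{\bcr(p),\,b\,b_c\}\le J_c(b)\le\log2+b^2/2$. For $b>b_c$, we have $J_c(b)<b^2$. In particular, $b_c^2\ge\bcr(p)$.
\end{lemma}

\subsection{Matched orders on and off the Nishimori line}\label{sec:matched}

\begin{corollary}\label{cor:matched}
Let $p=p^*\ge3$, fix $\beta>0$ and $\beta^*$, and let $\alpha_N\to\alpha\in(0,\infty)$. The student retrieves the signal if $\alpha\beta\beta^*>J_c(\beta\sqrt\alpha)$, and it fails if the reverse strict inequality holds. If $\alpha\beta^{*2}<b_c^2$, it fails for every $\beta$. If $\alpha\beta^{*2}>b_c^2$, it retrieves the signal at $\beta=\beta^*$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:rho} gives $s=\alpha\beta\beta^*$, and $b=\beta\sqrt\alpha$. If $s>J_c(b)$, then Lemma~\ref{lem:Jc} gives $\alpha\beta^{*2}>b_c^2>\beta^*$, so $s>\beta$ as well. The claims now follow from Theorem~\ref{thm:phases} and Lemma~\ref{lem:Jc}, since $s=b^2$ when $\beta=\beta^*$.
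\end{proof}

This proves that the Nishimori temperature needs the fewest examples, as the RS phase diagrams of \cite{TT} suggest. On the Nishimori line, $\beta<\bcr(p)\le J_c(b)$, so $f=F(b,b^2)$. By \cite{LMLKZ}, this equals
\[
\log2+\frac{b^2}2+\max_{0\le r\le1}\Big\{\E\log\cosh\big(b^2pr^{p-1}+b\sqrt{pr^{p-1}}\,Z\big)-\frac{b^2}2\big(pr^{p-1}+(p-1)r^p\big)\Big\},
\]
which is the RS expression of \cite{TT}. Setting $\beta^*=0$ instead gives random memories. Their free entropy for $\beta<\bcr(p)$ is $P_b(0)$, which leaves its paramagnetic value at $\alpha\beta^2=b_c^2$. The spin-glass and retrieval transitions therefore coincide, as argued in \cite{TT}.

\subsection{The number of examples needed for retrieval}\label{sec:samples}

Let $\lambda_N^2=\kappa_N^2/\alpha_N=M\rho_N^2/(p!\,N)$, and define
\begin{equation}\label{eq:Mc}
M_c=\max\Big\{\frac{N^{p/2}}{\rho_N},\ \frac{p!\,b_c^2\,N}{\rho_N^2}\Big\},
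\end{equation}
with $M_c=\infty$ if $\rho_N=0$.

\begin{theorem}\label{thm:samples}
Suppose that $\theta=0$ or that $p$ is even. If $\liminf M/M_c>1$, the student retrieves the signal at $\beta_N=\min\{\lambda_N^2,2\}/\kappa_N$. If $\limsup M/M_c<1$, it fails for every sequence $\beta_N\in[0,\infty]$.
\end{theorem}

The first term of \eqref{eq:Mc} is the number of examples that makes the signal more attractive than a single example. The second is the number that overcomes their interference. For fixed $\beta^*>0$ and finite $d$, Proposition~\ref{prop:rho} shows that $M_c$ is of order $N^\gamma$, where
\[
\gamma=\max\Big\{1+d(p^*-2),\ \frac{p+d(p^*-2)}2\Big\}.
\]

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
 &$p=2$&$p=3$&$p=4$&$p=5$&$p=6$\\\hline
$p^*=2$&--&$2^\dagger$&2&$4^\dagger$&3\\
$p^*=3$&3&2&3&4&4\\
$p^*=4$&5&$\infty$&3&$\infty$&5\\
$p^*=5$&7&10&7&4&7
\end{tabular}
\caption{Exponent of the number of examples needed for retrieval at fixed $\beta^*>0$. An infinite entry means failure for every subexponential $M$. Entries marked $\dagger$ come from Theorem~\ref{thm:odd} and hold when $\theta>1/(pb_c^2)$.}
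\end{table}

For $p^*\ge3$, the matched student has $\gamma=p^*-1$, and every other student has $\gamma\ge2p^*-3$. Equality holds for all mismatched even orders $p\le2p^*-2$. In particular, the original two-body network can learn the pattern of a dense teacher. For $p^*=3$, its threshold is $M_c\sim N^3/(324\beta^{*4})$.

\subsection{Noise tolerance at equal dataset size}\label{sec:tol}

Let $p^*=2$ and let $p\ge4$ be even. At fixed $\beta^*>0$, the threshold is $M_c\sim N^{p/2}/((p-1)!!\,\theta^{p/2})$. In the notation of \cite{TT}, the coefficient of the finite-noise scaling is therefore $\eta=(p-1)!!\,\theta^{p/2}/(p/2+1)!$. This extends to all even $p$ the value found there for $p=4$.

When $\beta^*\to0$, we have $\rho_N\sim(p-1)!!\,(2\beta^*)^{p/2}$. With $M$ of order $N^{p-1}$, the largest tolerable teacher temperature $T^*=1/\beta^*$ is then of order $N^{1-2/p}$, which confirms the scaling of \cite{TT}. However, a two-body student has $M_c\sim N/(4\beta^{*2})$. With the same dataset, it tolerates the much larger temperature $T^*\asymp N^{p/2-1}$. The extensive noise tolerance thus comes from the size of the dataset, and raising the order of the student reduces it.

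\subsection{Learning from fluctuations}\label{sec:odd}

The remaining case is $p^*=2$ with $\theta>0$ and odd $p$. The teacher is symmetric under $\sigma\to-\sigma$, so the mean of $H[\xi|\sigma]$ vanishes for every $\xi$, and $s=0$. However, the examples have excess variance along $\xi^*$. By \eqref{eq:zeta}, the energy landscape is then rougher near $\pm\xi^*$, and the student can gain free entropy by moving there. For $b>0$, define
\[
\chi_b=1-\int R\,d\mu_b,\qquad \Lambda(b)=p\,\theta\,b^2\chi_b\Big(1-\int R^{p-1}d\mu_b\Big).
\]
For $b\le b_c$, (G4) and (G5) give $\mu_b=\delta_0$, so $\Lambda(b)=p\theta b^2$.

\begin{theorem}\label{thm:odd}
Let $p^*=2$ and $\theta>0$, and let $p\ge3$ be odd.
\begin{enumerate}
\item[(a)] Assume \eqref{eq:limits} with $b>0$. Then $\chi_b>0$ and, as $q\to0$,
\[
G_{\zeta_q}(q)=P_b(0)+\frac{\Lambda(b)-1}{2\chi_b}\,q^2+o(q^2),
\]
where $G_{\zeta_q}(q)$ denotes \eqref{eq:G} with $n=0$.
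\item[(b)] If in addition $\liminf\alpha_N\ge1/b_c^2$ and $\Lambda(b)>1$, the student retrieves the signal.
\item[(c)] If $M=o(N^{p-1})$ or $\theta\le1/(13p)$, the student fails for every sequence $\beta_N\in[0,\infty]$.
\end{enumerate}
\end{theorem}

We can take $b=b_c$ in (b), and we have $T^*=2+2/\theta$. Hence order $N^{p-1}$ examples are necessary and sufficient when $2<T^*<2+2pb_c^2$. When $T^*\ge2+26p$, no subexponential dataset suffices at any student temperature. A three-body student, for instance, can learn for $2<T^*\le9$ but not for $T^*\ge80$. Extra data cannot compensate for a noisy teacher here, because the useful fluctuations and the interference grow at the same rate.

Part (a) shows a second difference. When $\theta b=0$ and $p\ge3$, the bound $g_b(r)\le g_b(0)-I(r)$ of Appendix~\ref{app:gauss} makes $q=0$ a local maximum of $sq^p+g_b(|q|)$. This barrier is the static reason why retrieval is expected to be hard in \cite{TT}. For the odd student, $q=0$ becomes a local minimum once $\Lambda(b)>1$.

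\section{Conclusion}

We have derived the exact free entropy of dense Hopfield students with paramagnetic teachers of any order. It gives the phase boundaries off the Nishimori line, the sharp sample size \eqref{eq:Mc}, and a regime where the student learns although its mean energy contains no signal.

Our results concern equilibrium. They do not bound the time needed to reach it, and they do not address adversarial attacks. We have not treated two-body students with $M$ of order $N$, or teachers with several patterns. For odd students, we have located the largest tolerable teacher temperature only between two constant multiples of $p$. Finding it exactly requires a global maximization of \eqref{eq:Psi}.

\appendix

\section{Estimates on the teacher}\label{app:teacher}

By a gauge transformation, we take $\xi^*=(1,\dots,1)$ in all proofs. The constants $C,c>0$ do not depend on $N$ or $\xi$. The symbols $\mathbb P_0$ and $\E_0$ refer to a uniform $\sigma$. Let $x(\xi)=\xi\cdot\sigma/\sqrt N$ and $y=x(\xi^*)$. Then
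\begin{equation}\label{eq:u}
\big|u_p(\xi\sigma)-N^{1-p/2}x(\xi)^p\big|\le\tbinom p2,\qquad u_p(\xi\sigma)=N^{1-p/2}h_p(x(\xi)).
\end{equation}
The inequality follows by counting tuples with a repeated index. The polynomials $h_p$ satisfy $h_0=1$, $h_1=x$ and $h_{p+1}=xh_p-p(1-\frac{p-1}N)h_{p-1}$, so their coefficients converge to those of $\He_p$.

\begin{lemma}\label{lem:teacher}
Under the teacher's law, $\mathbb P(|x(\xi)|>t)\le Ce^{-ct^2}$. Suppose that $q(\xi)\to q$, $q(\xi')\to q'$ and $\xi\cdot\xi'/N\to R$. Then $(x(\xi),x(\xi'))$ converges, in law and with all moments, to a centered Gaussian pair with variances $1+\theta q^2$ and $1+\theta q'^2$ and covariance $R+\theta qq'$.
\end{lemma}

\begin{proof}
Chernoff's bound gives $\mathbb P_0(NI(|y|/\sqrt N)\ge t)\le2e^{-t}$. By \eqref{eq:u} and the assumption on $\beta^*$, there is therefore $r>1$ with
\begin{equation}\label{eq:Lr}
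\E_0\exp\big(r\beta^*|u_{p^*}(\sigma)|\big)\le C .
\end{equation}
Jensen's inequality gives $\E_0e^{\beta^*u_{p^*}}\ge1$, so the teacher's density with respect to $\mathbb P_0$ is bounded in $L^r$. The tail bound follows from the inequalities of H\"older and Hoeffding.

Under $\mathbb P_0$, the triple $(y,x(\xi),x(\xi'))$ converges to a Gaussian vector whose covariances are the limiting overlaps. The unnormalized density is $\exp(t_Nh_{p^*}(y))$ with $t_N=\beta^*N^{1-p^*/2}$, and it is uniformly integrable. It converges to $1$ if $p^*\ge3$ and to $\exp(\beta^*(y^2-1))$ if $p^*=2$. This tilt raises the variance of $y$ to $1+\theta$ and leaves the conditional law given $y$ unchanged, which gives the stated covariances.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
By exchangeability, $\E h_p(y)=(1+O(1/N))\rho_N$. The first case follows from the symmetry $\sigma\to-\sigma$. The second follows from Lemma~\ref{lem:teacher}, since $\E\He_p(\sqrt{1+\theta}Z)=(p-1)!!\,\theta^{p/2}$.

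In the remaining cases $t_N\to0$, and $\E h_p(y)=\E_0[h_pe^{t_Nh_{p^*}}]/\E_0e^{t_Nh_{p^*}}$. As a function of $\sigma$, $h_p(y)$ contains only multilinear monomials of degree $p$. The monomials of $h_{p^*}(y)^j$ have nonnegative coefficients, and their degrees are at most $jp^*$ and have the parity of $jp^*$. Hence $\E_0[h_ph_{p^*}^j]$ is nonnegative, which also shows that $\rho_N\ge0$, and it vanishes for $j<d$. For $j=d$, it converges to $A$. The remainder after order $d$ is $O(t_N^{d+1})$ by \eqref{eq:Lr} and H\"older's inequality. The denominator tends to $1$.

By Wick's formula, $A$ counts the loopless pairings of half-edges on one vertex of degree $p$ and $d$ vertices of degree $p^*$. Such a pairing exists because the total degree is even and no degree exceeds the sum of the others.
\end{proof}

\section{Teacher-student free entropy}\label{app:free}

We prove Theorem~\ref{thm:free} in four steps.

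\paragraph{Step 1: one truncated example.}
Fix a small $\delta>0$ and define
\[
v(\xi)=\beta_Nu_p(\xi\sigma)\,\mathbf 1\{|x(\xi)|\le\delta\sqrt N\},\qquad w=v-\E v,\qquad\varepsilon_N=\beta_NN^{1-p/2}.
\]
Then $\varepsilon_N\to0$ and $M\varepsilon_N^2/N\to b^2/p!$. By \eqref{eq:u}, $|v|$ is at most $C\varepsilon_N(1+|x|^p)$ and at most $\beta_N\delta^{p-2}x^2+C\beta_N$. The coefficient $\beta_N\delta^{p-2}$ is small for small $\delta$ if $p\ge3$, and for large $N$ if $p=2$. Lemma~\ref{lem:teacher} therefore gives, uniformly in $\xi$,
\begin{equation}\label{eq:mom}
\E e^{8|v|}\le C,\qquad\E|v|^j\le C_j\varepsilon_N^j ,
\end{equation}
and the same bounds hold for $w$.

By exchangeability, $M\E u_p(\xi\sigma)=\kappa_Nu_p(\xi)$. The truncation changes this by at most $CMNe^{-c\delta^2N}=o(1)$. Thus, uniformly in $\xi$,
\begin{equation}\label{eq:mean}
M\,\E v(\xi)=N\big(sq(\xi)^p+o(1)\big).
\end{equation}

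For the covariance, let $\He_n(x;\tau)$ have generating function $e^{tx-\tau t^2/2}$. Comparing generating functions gives
\[
\He_p(x)=\sum_j\frac{p!\,(\tau-1)^j}{2^jj!\,(p-2j)!}\He_{p-2j}(x;\tau).
\]
For a centered Gaussian pair with variances $\tau,\tau'$, we have $\E[\He_n(X;\tau)\He_l(X';\tau')]=\delta_{nl}\,n!\,(\E XX')^n$. Lemma~\ref{lem:teacher} and compactness then give, uniformly in $\xi$ and $\xi'$,
\begin{equation}\label{eq:cov}
\frac MN\,\E\,w(\xi)w(\xi')=b^2\sum_{0\le j<p/2}\frac{p!\,(\theta qq')^{2j}(R+\theta qq')^{p-2j}}{4^jj!^2(p-2j)!}+o(1).
\end{equation}
Here $q=q(\xi)$, $q'=q(\xi')$ and $R=\xi\cdot\xi'/N$. The right-hand side reduces to $\zeta_q(R)+o(1)$ when $q=q'$.

\paragraph{Step 2: replacement and concentration.}
Let $W$ be any deterministic function of $\xi$. Let $S=\log\sum_\xi\exp(W+\sum_aw_a)$, where the $w_a$ are at most $M$ independent copies of $w$. Let $S'$ be obtained by replacing each $w_a$ with a centered Gaussian field of the same covariance. We claim that, uniformly in $W$ and for $0<\eta\le1$,
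\begin{equation}\label{eq:lind}
|\E S-\E S'|\le CM\varepsilon_N^3=o(N),\qquad\mathbb P(|S-\E S|>\eta N)\le2e^{-c\eta^2N}.
\end{equation}

Let $\av\cdot$ be any probability measure on the cube that is independent of $w$, and set $\psi(t)=\log\av{e^{tw}}$. For $0\le t\le1$, the derivative $\psi'''(t)$ is a third central moment under the tilted measure. Since $1/\av{e^{tw}}\le\av{e^{|w|}}$,
\[
|\psi'''(t)|\le8\,\av{|w|^3e^{|w|}}\,\av{e^{|w|}} .
\]
By \eqref{eq:mom} and the Cauchy--Schwarz inequality, the right-hand side has mean at most $C\varepsilon_N^3$. Hence
\[
\E\psi(1)=\tfrac12\E\big[\av{w^2}-\av w^2\big]+O(\varepsilon_N^3).
\]
The main term depends only on the covariance, and the Gaussian field also satisfies \eqref{eq:mom}. Replacing the fields one at a time proves the first bound.

Next let $L=\psi(1)$. We have $|L|\le\av{|w|e^{|w|}}$ and $e^{|L|}\le\av{e^{|w|}}$, so $\E[L^2e^{|L|}]\le C\varepsilon_N^2$. Using $e^x\le1+x+x^2e^{|x|}$, we get
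\[
\E e^{t(L-\E L)}\le e^{Ct^2\varepsilon_N^2}\qquad(|t|\le1).
\]
Reveal the fields $w_a$ in order. The $a$-th martingale difference of $S$ is a conditional average of $L-\E L$, where $\av\cdot$ is the Gibbs measure without $w_a$ and $\E$ acts on $w_a$ alone. By Jensen's inequality, it obeys the same exponential bound given the past. Thus $\E e^{t(S-\E S)}\le e^{Ct^2N}$ for $|t|\le1$, which proves the second bound.

\paragraph{Step 3: the Gaussian model.}
Fix $n$ and deterministic patterns $z^1,\dots,z^n$, and suppose that the empirical law of $(z_i^a)_{a\le n}$ over the sites $i$ tends to the uniform law. Let $\mm$ be the vector of overlaps of $\xi$ with these patterns. Let $X$ be a centered Gaussian field whose covariance is $N$ times \eqref{eq:cov}. We claim that, for continuous $T$,
\begin{equation}\label{eq:gaussmodel}
\frac1N\E\log\sum_\xi e^{X(\xi)+NT(q,\mm)}\to\sup_{q,\mm}\{T(q,\mm)+G_{\zeta_q}(q,\mm)\}.
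\end{equation}

After a permutation of the sites, these patterns agree with uniform random ones at all but $o(N)$ sites, so (G2) applies to them. Fix $\eta>0$. Cover $[-1,1]$ by finitely many relatively open intervals $U_j\ni q_j$, so short that the sum in \eqref{eq:cov} is within $\eta$ of $\zeta_{q_j}(R)$ whenever $q,q'\in\overline U_j$.

Restrict the partition function to $q\in U_j$. By interpolation, replacing $X$ with $X_{\zeta_{q_j}}$ changes the mean free entropy by at most $\eta+o(1)$. By (G2), Varadhan's lemma and concentration, the new free entropy lies asymptotically between the suprema of $T+G_{\zeta_{q_j}}$ over $q\in U_j$ and over $q\in\overline U_j$. Interpolation also shows that $G_{\zeta_{q_j}}$ and $G_{\zeta_q}$ differ by at most $\eta$ there. By concentration, the unrestricted free entropy is the maximum over $j$, up to $o(1)$. Letting $\eta\to0$ proves \eqref{eq:gaussmodel}.

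\paragraph{Step 4: examples with large overlap.}
Choose $\eta_N\to0$ with $N\eta_N^2/\log M\to\infty$. Call a set $\mathcal A$ of $n$ examples \emph{good} if
\[
\Big|\frac1N\sum_i\prod_{a\in\mathcal B}\sigma_i^a\Big|\le\eta_N\qquad\text{for all nonempty }\mathcal B\subset\mathcal A .
\]
Condition on all but one example in $\mathcal B$ and apply the tail bound of Lemma~\ref{lem:teacher}. A union bound shows that all such sets are good with probability tending to one. A good set has an asymptotically uniform empirical law. Its normalized Gram matrix has norm at most $1+n\eta_N$, so $\sum_{a\in\mathcal A}m_a(\xi)^2<2$ for every $\xi$ when $N$ is large.

Let $v_a$ be the truncated energy of example $a$, and define
\[
Z_{\mathcal A}=\sum_\xi\exp\Big(\sum_{a\notin\mathcal A}v_a(\xi)+N\beta\sum_{a\in\mathcal A}m_a^p+NV\big(q,\max_{a\in\mathcal A}|m_a|\big)\Big).
\]
Let $S_n$ be the supremum in Theorem~\ref{thm:free} at fixed $n$. Condition on the examples in a good set $\mathcal A$. By \eqref{eq:mean}, \eqref{eq:lind} and \eqref{eq:gaussmodel}, the conditional mean of $N^{-1}\log Z_{\mathcal A}$ tends to $S_n$. The convergence is uniform, since it holds along every sequence of good sets. There are at most $M^n=e^{o(N)}$ sets, so the concentration bound in \eqref{eq:lind} gives
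\begin{equation}\label{eq:ZA}
\max_{|\mathcal A|=n}\big|N^{-1}\log Z_{\mathcal A}-S_n\big|\to0\quad\text{in probability.}
\end{equation}

For the upper bound, take $n=\lceil2/\delta^2\rceil$. Given $\xi$, let $\mathcal A$ index the $n$ largest values of $|m_a(\xi)|$. Then $|m_a|\le\delta$ for all $a\notin\mathcal A$. By \eqref{eq:u}, the weight of $\xi$ in Theorem~\ref{thm:free} equals its weight in $Z_{\mathcal A}$, up to a factor $e^{o(N)}$. The full sum is thus at most $e^{o(N)}\sum_{\mathcal A}Z_{\mathcal A}$, and \eqref{eq:ZA} gives the upper bound.

For the lower bound, take any $n$ and $\mathcal A=\{1,\dots,n\}$. For $a\notin\mathcal A$, let $B_a=\{\xi:|m_a|>\delta\}$, and let $\av\cdot_a$ be the Gibbs measure of $Z_{\mathcal A}$ with $v_a$ removed. Since $v_a=0$ on $B_a$, the expected Gibbs mass of $B_a$ in $Z_{\mathcal A}$ is
\[
\E\frac{\av{\mathbf 1_{B_a}}_a}{\av{e^{v_a}}_a}\le\E\big[\av{\mathbf 1_{B_a}}_a\av{e^{|v_a|}}_a\big]\le Ce^{-c\delta^2N}.
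\]
With probability tending to one, the complement of $\bigcup_aB_a$ therefore carries at least half of $Z_{\mathcal A}$. On this complement no truncation is active, and $m(\xi)$ is within $\delta$ of $\max_{a\in\mathcal A}|m_a|$. The free entropy is thus asymptotically at least $S_n$ minus the modulus of continuity of $V$ at $\delta$. Let $\delta\to0$ and take the supremum over $n$. \qed

\section{Properties of the Gaussian model}\label{app:gauss}

\begin{lemma}\label{lem:concave}
The function $y\mapsto P_b(\sqrt y)$ is concave on $[0,\infty)$. Moreover, for $\zeta=b^2R^p$, we have $G_\zeta(q,\mm)\le g_b(r)$ with $r^2=q^2+|\mm|_2^2$.
\end{lemma}

\begin{proof}
We use an inequality of Griffiths--Hurst--Sherman type for $\Phi_\mu$. By continuity, it suffices to treat $\mu$ with finitely many atoms. Then $\Phi=\Phi_\mu$ is piecewise smooth in $t$ with bounded $x$-derivatives, and $\omega=\partial_x^3\Phi$ solves
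\[
\partial_t\omega+\tfrac12\zeta''\big(\partial_x^2\omega+2\mu[0,t]\,\partial_x\Phi\,\partial_x\omega+6\mu[0,t]\,\partial_x^2\Phi\;\omega\big)=0 .
\]
We have $\omega(t,0)=0$, and $\omega(1,x)\le0$ for $x\ge0$. The maximum principle on the half-line gives $\omega\le0$ for $x\ge0$. Hence $\partial_x\Phi(0,x)/x$ is nonincreasing for $x>0$, which means that $\Phi(0,\sqrt y)$ is concave. An infimum of concave functions is concave, so the first claim follows.

Jensen's inequality, applied for each $\mu$, gives $P_b(Y)\le P_b(\sqrt{\E Y^2})$. Choosing $(h,\kk)$ parallel to $(q,\mm)$ in \eqref{eq:G} gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Jc}]
By gauge invariance, the disorder average of the zero-field Gibbs measure is uniform. Jensen's inequality then gives $P_b(h)\le P_b(0)+\log\cosh h$. Hence $g_b(r)\le g_b(0)-I(r)$ and $J_c(b)\ge\bcr(p)$. Also $P_b(h)\ge|h|$, so $g_b(1)\ge0$ and $J_c(b)\le P_b(0)\le\log2+b^2/2$.

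Let $Q_0$ be the law of $X=X_{R^p}$. Let $Q$ be the law of $X(\xi)+\lambda N(\xi\cdot\xi^*/N)^p$ with $\xi^*$ uniform. Then
\[
L=\frac{dQ}{dQ_0}=2^{-N}\sum_\xi e^{\lambda X(\xi)-\lambda^2N/2}.
\]
For each $b$, the quantity $N^{-1}\log\sum_\xi e^{bX(\xi)}$ concentrates exponentially at $P_b(0)$ under $Q_0$ and at $F(b,\lambda b)$ under $Q$. In particular, $N^{-1}\log L$ has limits $\ell_0\le0$ under $Q_0$ and $\ell\ge0$ under $Q$.

Suppose that $\ell=0$. If $Q_0(E)\le e^{-cN}$, then $Q(E)\le Q(L>e^{cN/2})+e^{-cN/2}\to0$. The two limits of the free entropy must therefore agree: $F(b,\lambda b)=P_b(0)$ for every $b$. Taking $b=\lambda$ gives $\ell_0=0$. The same argument with $1/L$ shows that $\ell_0=0$ implies $\ell=0$.

By (G5), $\ell_0=0$ exactly when $\lambda\le b_c$. The choice $\lambda=b_c$ gives $J_c(b)\ge b\,b_c$. For $\lambda>b_c$, we get $\ell>0\ge\ell_0$, that is, $F(\lambda,\lambda^2)>P_\lambda(0)$. Hence $J_c(\lambda)<\lambda^2$.
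\end{proof}

\section{Phase boundaries and sample sizes}\label{app:phases}

Theorem~\ref{thm:free} and Markov's inequality give the following principle. If $V$ is continuous and $\Psi+V\le f$ everywhere, then the event $\{V(q,m)\ge\eta\}$ has vanishing probability for each $\eta>0$.

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Let $r^2=q^2+|\mm|_2^2\le1$. Then $|q|^p+\sum_a|m_a|^p\le r^p$, and Lemma~\ref{lem:concave} gives
\begin{equation}\label{eq:gap}
\Psi(q,\mm)\le F(b,J)-(J-s)|q|^p-(J-\beta)\sum_a|m_a|^p .
\end{equation}
By the definition of $J_c$, we have $F(b,J)=F(b,\max\{s,\beta\})$. With $n=0$, we have $\Psi=sq^p+g_b(|q|)$. With $n=1$ and $q=0$, the infimum in \eqref{eq:G} is reached at $h=0$ by convexity and symmetry, so $\Psi=\beta m_1^p+g_b(|m_1|)$. Hence $f=F(b,J)$. Part (a) follows with $V=(J-s)|q|^p+(J-\beta)m^p$.

For (b), taking $\kk=0$ in \eqref{eq:G} gives $\Psi\le sq^p+g_b(|q|)+\beta\sum_a|m_a|^p$. Average this bound and \eqref{eq:gap} with weights $1-\beta/s$ and $\beta/s$. We obtain $\Psi+V\le f$ with
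\[
V=(1-\beta/s)\big(f-sq^p-g_b(|q|)\big).
\]
The function $g_b$ is finite, concave and upper semicontinuous on $[0,1]$, so $V$ is continuous. Also $V(0)>0$, because $s>J_c(b)$.

For (c), we have $p\ge3$ and $\sum_a|m_a|^p\le|\mm|_\infty^{p-2}$. Thus $\Psi\le F(b,s)+\beta|\mm|_\infty^{p-2}$. Since $\beta>\max\{s,J_c(b)\}$, we have $F(b,s)<f$. Take $V=f-F(b,s)-\beta m^{p-2}$.
\end{proof}

The next lemma handles temperatures too low for \eqref{eq:limits}.

\begin{lemma}\label{lem:cold}
For $L\ge1$, let $\beta_N'=L/\max\{1,\sqrt{\alpha_N}\}$, and suppose that $\beta_N'\kappa_N$ is bounded. Suppose also that every subsequential limit \eqref{eq:limits} for $\beta'_N$ satisfies $\Psi\le f-c_0L|q|^p$, with $c_0>0$ independent of $L$. Then the student fails whenever $\beta_N\max\{1,\sqrt{\alpha_N}\}\to\infty$, including $\beta_N=\infty$.
\end{lemma}

\begin{proof}
Pass to a subsequence, and apply Theorem~\ref{thm:free} at $\beta'_N$ with $V=c_0L|q|^p$ and with $V=0$. Up to errors that vanish in probability, every $\xi$ satisfies
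\[
-\beta_N'H[\xi|\sigma]/N+c_0L|q(\xi)|^p\le f\le-\beta_N'\min H/N+\log2 .
\]
Given $\epsilon>0$, choose $L$ with $c_0L\epsilon^p>2$. Then $\beta_N'(H-\min H)\ge N$ on $\{|q|\ge\epsilon\}$, with probability tending to one. At any $\beta_N\ge\beta_N'$, this set has Gibbs mass at most $2^Ne^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
It suffices to argue along subsequences. As noted in Section~\ref{sec:phases}, every limit \eqref{eq:limits} has $\theta b=0$.

Above the threshold, we may assume that $\kappa_N\to\kappa\in(1,\infty]$ and $\lambda_N\to\lambda\in(b_c,\infty]$. The stated temperature gives $s=\min\{\lambda^2,2\}$, $\beta=s/\kappa<s$ and $b=s/\lambda$. If $\lambda^2\le2$, then $b=\lambda>b_c$ and $s=b^2>J_c(b)$. If $\lambda^2>2$, then $b^2<2$ and $J_c(b)<\log2+1<s$. Theorem~\ref{thm:phases}(b) applies in both cases.

Below the threshold, there is $c<1$ with $\kappa_N\le c\max\{1,b_c\sqrt{\alpha_N}\}$ for large $N$. Every limit \eqref{eq:limits} thus satisfies $s\le c\max\{\beta,b\,b_c\}\le cJ$. If $\beta_N\max\{1,\sqrt{\alpha_N}\}$ is bounded, Theorem~\ref{thm:phases}(a) applies, since $J\ge1/2$. Otherwise we use Lemma~\ref{lem:cold}. Its hypothesis follows from \eqref{eq:gap}, because $J-s\ge(1-c)\max\{\beta,b\,b_c\}\ge(1-c)L/\sqrt2$.
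\end{proof}

\section{Odd students with a two-body teacher}\label{app:odd}

We prove Theorem~\ref{thm:odd}. Let $e_0=\sqrt{2\log2}$, so that $\E\max_\xi X_{R^p}(\xi)\le Ne_0$. Consider a Gibbs measure whose exponent is $bX_{R^p}$ plus independent terms. Gaussian integration by parts gives
\begin{equation}\label{eq:energy}
b\,\E\av{1-R^p}=N^{-1}\E\av{X_{R^p}}\le e_0 ,
\end{equation}
where $R$ is the overlap of two replicas. By (G4), $\partial_bP_b(0)=b(1-\int R^pd\mu_b)$. This derivative is at most $e_0$, and it is positive by (G5) and convexity in $b$. Hence $\mu_b\ne\delta_1$, and
\begin{equation}\label{eq:chi}
0<\chi_b\le1-\int R^pd\mu_b\le e_0/b .
\end{equation}

\paragraph{Proof of (a).}
Let $\tilde\zeta=b^2R^p+p\theta b^2q^2R^{p-1}$. Then $\zeta_q-\tilde\zeta=O(q^4)$ on $[-1,1]$, so we may replace $\zeta_q$ with $\tilde\zeta$ at a cost $O(q^4)$. By (G3) and Taylor's formula, $\Phi_\mu(0,h)-\E\Phi_\mu(0,hZ)=O(|h|^3)$, uniformly in $\mu$. Thus
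\[
\Pp_{\tilde\zeta}(h)=\Pp_{\tilde\zeta+h^2R}(0)+O(|h|^3).
\]
Integrate (G4) along the segment from $b^2R^p$ to $\tilde\zeta+h^2R$. By compactness and (G3), all minimizers on this segment converge to $\mu_b$ as $(q,h)\to0$. Therefore
\begin{equation}\label{eq:expand}
\Pp_{\zeta_q}(h)=P_b(0)+\frac{\Lambda(b)}{2\chi_b}q^2+\frac{\chi_b}2h^2+o(q^2+h^2).
\end{equation}
The function $\Pp_{\zeta_q}(h)-hq$ is convex in $h$. For small $q$, its values at $h=q/\chi_b\pm q$ exceed its value at $q/\chi_b$, so its minimum lies between these two points. Minimizing \eqref{eq:expand} minus $hq$ on that interval proves (a).

\paragraph{Comparison with $\theta=0$.}
Assume $b>0$, and let $\Psi_0$ be \eqref{eq:Psi} with $\theta=0$ and $s=0$. The supremum of $\Psi_0$ is $f_0=F(b,\beta)$, and it is attained at $q=0$, where $\Psi=\Psi_0$. Hence $f\ge f_0$.

The polynomial $\Delta=\zeta_q-b^2R^p$ has nonnegative coefficients and degree less than $p$. The numerical coefficient in \eqref{eq:zeta} is at most $\binom p{2j}$, so
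\[
\Delta(1)\le b^2\big((1+2\theta q^2)^p-1\big)\le b^2Dq^2,\qquad D=(1+2\theta)^p-1 .
\]
Since $p$ is odd, $1-R^\ell\le2(1-R^p)$ for all $R\in[-1,1]$ and $\ell\le p$. Along the interpolation $b^2R^p+t\Delta$, in any external field, the derivative of the mean free entropy is therefore
\[
\tfrac12\E\av{\Delta(1)-\Delta(R)}\le\Delta(1)\,\E\av{1-R^p}\le e_0Db\,q^2 ,
\]
where we used \eqref{eq:energy}. We conclude that
\begin{equation}\label{eq:compare}
\Psi(q,\mm)\le\Psi_0(q,\mm)+e_0Db\,q^2 .
\end{equation}

\paragraph{Proof of (b).}
By (a), $f>P_b(0)$. The assumption on $\alpha_N$ gives $\beta\le b\,b_c\le J_c(b)$, so $f_0=P_b(0)$. By \eqref{eq:compare}, the principle of Appendix~\ref{app:phases} applies to $V=f-P_b(0)-e_0Db\,q^2$. This function is positive near $q=0$, so the student retrieves the signal.

\paragraph{Proof of (c).}
We show that every limit \eqref{eq:limits} satisfies
\begin{equation}\label{eq:oddgap}
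\Psi\le f-c_0\max\{\beta,b\}\,|q|^p
\end{equation}
with an absolute constant $c_0>0$. If $b=0$, which is always the case when $M=o(N^{p-1})$, this follows from \eqref{eq:gap} with $s=0$.

Now let $b>0$ and $\theta\le1/(13p)$. By Lemma~\ref{lem:concave} and \eqref{eq:expand} at $q=0$,
\[
P_b(h')-P_b(h)\le\tfrac12\chi_b(h'^2-h^2)\qquad(0\le h\le h').
\]
For $0\le r_0\le r\le1$, insert $h'=h+(r-r_0)/\chi_b$ into the definition of $g_b(r)$ and minimize over $h\ge0$. This gives
\[
g_b(r)\le g_b(r_0)-\frac{r^2-r_0^2}{2\chi_b}.
\]
Take $r_0=|\mm|_2$ and $r^2=q^2+r_0^2$. By Lemma~\ref{lem:concave} and \eqref{eq:chi},
\[
\Psi_0\le\beta r_0^p+g_b(r)\le f_0-\frac{bq^2}{2e_0}.
\]
We also have $\Psi_0\le f_0-\beta|q|^p$ by \eqref{eq:gap}. Averaging these two bounds and using \eqref{eq:compare}, we get
\[
\Psi\le f-\frac\beta2|q|^p-e_0b\,q^2\Big(\frac1{8\log2}-D\Big).
\]
Here $D\le e^{2/13}-1<0.17$ and $1/(8\log2)>0.18$, which proves \eqref{eq:oddgap}.

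Along a subsequence where $\beta_N\max\{1,\sqrt{\alpha_N}\}$ is bounded, the student fails by \eqref{eq:oddgap} if $b>0$, and by Theorem~\ref{thm:phases}(a) if $b=0$. Along a subsequence where it diverges, the student fails by \eqref{eq:oddgap} and Lemma~\ref{lem:cold}. \qed

\end{document}
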